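\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Higher rank lattice actions on regular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a higher rank lattice act on a regular curve $X$. We show that: (1) there is a finite orbit, the closure $Y$ of the union of the finite orbits is a continuum on which the action is almost finite, and $X$ retracts onto $Y$ by a monotone proximal factor map; (2) if $X$ has no infinite order points, then $Y$ is nondegenerate and the retraction is a contractible extension. This removes the assumption that $X$ is a dendrite from a rigidity theorem of Shi and Xu. Along the way we prove that a countable group has a finite orbit on every regular curve if and only if it has one on every dendrite and on the circle.
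\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\it higher rank lattice} is a lattice in a connected simple real Lie group whose center is finite and whose real rank is at least two. Groups act by homeomorphisms. In dimension one, Zimmer's program predicts that such lattices have very few actions. On the circle there is always a finite orbit, by Ghys and Burger-Monod (\cite{Gh, BM}). The action is in fact finite: this is due to Witte-Morris in higher $\mathbb Q$-rank and to Deroin-Hurtado in general (\cite{Wi, DH}).
\medskip

Duchesne-Monod obtained finite orbits on dendrites and local dendrites, and pointed out that there need be none on the Menger curve (\cite{DM}). Shi and Xu then studied nondegenerate dendrites with no infinite order points. They showed that a higher rank lattice cannot act almost freely on such a dendrite (\cite{SX1}). They also showed that the action is a contractible extension of an almost finite action on a nondegenerate subdendrite, first for finite index subgroups of $SL_n(\mathbb Z)$, $n\geq3$ (\cite{SX1}), and later for all higher rank lattices (\cite{SX2}). Here {\it almost finite} means an inverse limit of finite actions; the other notions are recalled in Section 2.
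\medskip

A {\it regular curve} is a nondegenerate continuum with a basis of open sets having finite boundaries. Besides dendrites and graphs, this class contains curves with circles at every scale, such as the Sierpi\'nski and Apollonian gaskets. Shi-Xu-Ye proved a Tits type alternative for minimal actions on totally regular curves (\cite{SXY}). Recently Shi-Wang-Yu studied the minimal sets of countable group actions on arbitrary regular curves (\cite{SWY}). They proved in particular that if there is a finite orbit then each minimal set is equicontinuous, and that otherwise the minimal set is unique.
\medskip

Our first theorem shows that for higher rank lattices a finite orbit always exists, and it describes the action on the whole curve. Nothing is assumed about the orders of points. A point is {\it periodic} if its orbit is finite.

\begin{thm}\label{main1}
Let a higher rank lattice $\Gamma$ act on a regular curve $X$, and let $Y$ be the closure of the set of periodic points.
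\begin{itemize}
\item[(1)] $Y$ is a nonempty subcontinuum, and $(Y,\Gamma|Y)$ is almost finite.
\item[(2)] Each component of $X\setminus Y$ has exactly one boundary point. The first point map $r:X\to Y$, which fixes $Y$ pointwise and sends each such component to its boundary point, is a monotone factor map. Its fiber over each nonperiodic point is contractible.
\item[(3)] $Y$ contains every minimal set, and $r$ is a proximal extension. Thus $Y$ is the maximal equicontinuous factor of $X$.
\item[(4)] Every stationary probability measure on $X$ is supported on $Y$ and is invariant.
\end{itemize}
\end{thm}

The second theorem says that the structure found by Shi and Xu does not depend on $X$ being a dendrite. Note that a nondegenerate continuum with no infinite order points is automatically a regular curve.

\begin{thm}\label{main2}
Let a higher rank lattice $\Gamma$ act on a nondegenerate continuum $X$ with no infinite order points or, more generally, on a regular curve $X$ whose periodic points all have finite order. Let $Y$ and $r$ be as above.
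\begin{itemize}
\item[(1)] $Y$ is nondegenerate, $r^{-1}(p)=\{p\}$ for every periodic point $p$, and $r$ is a contractible extension of the almost finite system $(Y,\Gamma|Y)$.
\item[(2)] If $X$ has no cut point, then $(X,\Gamma)$ itself is almost finite.
\item[(3)] If the action is almost free, then every nonempty open subset of $Y$ contains a simple closed curve. In particular, the action is not almost free if $X$ is a local dendrite, or if every arc in $X$ has nonempty interior.
\end{itemize}
\end{thm}

For dendrites this gives back the rigidity theorems of \cite{SX1, SX2}; see Remark \ref{dendrite case}. The existence of a finite orbit comes from the following reduction, which holds for all countable groups.

\begin{thm}\label{main3}
For a countable group $G$ the following are equivalent.
\begin{itemize}
\item[(1)] Every action of $G$ on a regular curve has a finite orbit.
\item[(2)] Every action of $G$ on a dendrite or on the circle has a finite orbit.
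\end{itemize}
\end{thm}

About lattices we use only finite generation and the theorems of Duchesne-Monod, Ghys, Burger-Monod and Deroin-Hurtado. Since two points are no longer joined by a canonical arc, we work with finite separating sets of least cardinality. Their submodularity was already used on regular curves in \cite{SWY}, from which we take Lemma \ref{SWY lemma}. The proof of Theorem \ref{main3} is modeled on the cactus representation of minimum cuts of Dinits-Karzanov-Lomonosov (\cite{DKL}) and on its versions for ends of graphs, vertex cuts and continua (\cite{EP, DK, Wil, PS}). The main new tool for Theorems \ref{main1} and \ref{main2} is Proposition \ref{width}, which passes from actions on total orders to actions on partial orders of finite width. It forces the relevant separating sets to be periodic, and takes the place of the order arguments at a fixed end point in \cite{SX1, SX2}. Section \ref{examples} contains examples which mark the limits of the theorems.

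\section{Preliminaries}

This section fixes terminology, introduces cuts, and states the rigidity theorems that we quote.

\subsection{Group actions}
Let a countable group $G$ act on a compact metric space $(X,d)$. The action is {\it finite} if it factors through a finite group. It is {\it almost finite} if it is topologically conjugate to the inverse limit of a sequence of finite actions on compact metric spaces, bonded by factor maps. It is {\it almost free} if $\Fix(g)$ is totally disconnected for all $g\neq e$. A set $K\subset X$ is {\it contractible} if $\inf_{g\in G}\diam(gK)=0$.

A factor map is {\it monotone} if its fibers are connected, and is a {\it contractible extension} if its fibers are contractible. It is a {\it proximal extension} if $\inf_g d(gx,gx')=0$ whenever $x,x'$ lie in one fiber. A Borel probability measure $\nu$ on $X$ is {\it stationary} if $\nu=\sum_g\mu(g)\,g\nu$ for some probability $\mu$ on $G$ whose support generates $G$ as a semigroup.

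We write $G(n)$ for the intersection of all subgroups of index at most $n$. If $G$ is finitely generated, then $G(n)$ is a finitely generated normal subgroup of finite index.

\begin{lem}\label{profinite}
Let $G$ act on a compact metric space $(Y,d)$. Suppose that for each $\varepsilon>0$ some normal subgroup $H$ of finite index satisfies $d(hy,y)\leq\varepsilon$ for all $h\in H$ and $y\in Y$. Then the action is equicontinuous and almost finite, and every stationary measure on $Y$ is invariant.
\end{lem}
\begin{proof}
Choose such subgroups $H_1\supset H_2\supset\cdots$ for $\varepsilon=1,1/2,\dots$. Each element of $G$ is uniformly within $1/i$ of one of finitely many coset representatives of $H_i$, so the action is equicontinuous. Hence $d'(x,y)=\sup_g d(gx,gy)$ is a compatible invariant metric. By normality, $d'(hy,y)\leq 1/i$ for $h\in H_i$. The invariant pseudometrics $d_i(x,y)=\inf_{h\in H_i}d'(hx,y)$ satisfy
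\[d_i\leq d_{i+1}\leq d'\leq d_i+1/i.\]
Let $Y_i$ be the metric quotient of $(Y,d_i)$; the group $H_i$ acts trivially on it. The natural map $Y\to\varprojlim Y_i$ is continuous, equivariant and injective, and it is onto by compactness.

Let $\nu$ be stationary, with image $\nu_i$ on $Y_i$. Among the finitely many translates of a Borel subset of $Y_i$, take one, $B$, of largest measure. Stationarity gives $\nu_i(g^{-1}B)=\nu_i(B)$ for $g$ in the support of $\mu$, and then, by iteration, for all $g$. So every $\nu_i$ is invariant, and hence so is $\nu$.
\end{proof}

\subsection{Regular curves and cuts}
A {\it continuum} is a nonempty compact connected metric space. A {\it dendrite} is a locally connected continuum with no simple closed curve. The {\it order} of a point is the least integer $n$ such that the point has arbitrarily small open neighborhoods with at most $n$ boundary points. If there is no such $n$, the order is {\it infinite}.

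Every subcontinuum of a regular curve is locally connected, and so its connected open subsets are arcwise connected (\cite[Chapters VIII and X]{Nad}). Cover a regular curve by finitely many open sets of diameter less than $\varepsilon$ with finite boundaries. Every connected set of diameter at least $\varepsilon$ meets one of these boundaries. Therefore {\it the diameters of a sequence of pairwise disjoint connected subsets tend to $0$}.
\medskip

For a function $\varphi:X\to\{-1,0,1\}$, let $Z(\varphi)$ be its zero set and let $|\varphi|$, the {\it size} of $\varphi$, be the cardinality of $Z(\varphi)$. Write $\wedge$ and $\vee$ for pointwise minimum and maximum, and put $g\varphi=\varphi\circ g^{-1}$. At each point, the values of $\varphi\wedge\psi$ and $\varphi\vee\psi$ are those of $\varphi$ and $\psi$ in some order. Thus
\begin{equation}\label{modular}
|\varphi\wedge\psi|+|\varphi\vee\psi|=|\varphi|+|\psi|.
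\end{equation}

Let $X$ be a regular curve. We call $\varphi$ a {\it cut} if $Z(\varphi)$ is finite and the sets $\{\varphi=1\}$ and $\{\varphi=-1\}$ are open. Cuts are closed under $\wedge$, $\vee$ and change of sign. A cut is constant on every connected set that contains none of its zeros. An open set $W$ with finite boundary defines a cut, equal to $1$ on $W$, to $0$ on $\partial W$ and to $-1$ elsewhere.

For disjoint nonempty closed sets $A$ and $B$, an {\it $(A,B)$-cut} is a cut equal to $1$ on $A$ and to $-1$ on $B$. Such cuts exist by compactness, and each has a zero because $X$ is connected. Those of least size are called {\it minimum}. By \eqref{modular}, the minimum $(A,B)$-cuts are closed under $\wedge$ and $\vee$.

\begin{lem}\label{limit}
Let $(\varphi_k)$ be cuts of a regular curve $X$ with $1\leq|\varphi_k|\leq n$. After passing to a subsequence, there is a cut $\varphi$ such that $Z(\varphi_k)\to Z(\varphi)$ in the Hausdorff metric and, for each $x\notin Z(\varphi)$, we have $\varphi_k(x)=\varphi(x)$ for all large $k$.
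\end{lem}
\begin{proof}
We may assume that $Z(\varphi_k)$ converges to a finite set $Z$. Choose a point in each of the countably many components of $X\setminus Z$. By a diagonal argument, we may assume that the values of $\varphi_k$ stabilize at each chosen point. Every point of $X\setminus Z$ has a connected neighborhood on which $\varphi_k$ is a nonzero constant for all large $k$. So the set where $\varphi_k$ stabilizes to a given sign is open and closed in $X\setminus Z$. Let $\varphi$ be the stable value on $X\setminus Z$, and $0$ on $Z$.
\end{proof}

The next lemma is part of \cite[Theorem A]{SWY}. We include the short argument of Shi-Wang-Yu in our notation.

\begin{lem}\label{SWY lemma}
If $G$ acts on a regular curve $X$ with no finite orbit, then there is a nonempty perfect set $M\subset X$ which is a minimal set for every finite index subgroup of $G$.
\end{lem}
\begin{proof}
Suppose a finite index subgroup $H$ preserves two disjoint nonempty closed sets $A$ and $B$. Let $n$ be the size of a minimum $(A,B)$-cut, and let $W$ be the union of the sets $\{\varphi=1\}$ over all these cuts. Then $W$ is open and $H$-invariant, and $\partial W\neq\emptyset$. If $\partial W$ had $n+1$ points, we could surround them by disjoint connected open sets. A finite join of minimum cuts would then be nonconstant on each of these sets, and so would have $n+1$ zeros. Thus $\partial W$ is finite and $G$ has a finite orbit, a contradiction.

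Hence every finite index subgroup has a unique minimal set. Let $M$ be that of $G$. The minimal set of a normal subgroup of finite index is $G$-invariant and lies in $M$, so it equals $M$. Every finite index subgroup contains a normal one. Finally, an infinite minimal set has no isolated point.
\end{proof}

\subsection{Orders and higher rank lattices}\label{orders}
The {\it width} of a partially ordered set is the supremum of the cardinalities of its antichains. By Dilworth's theorem, a partially ordered set of finite width $n$, whether finite or infinite, is a disjoint union of $n$ chains (\cite{Dil}). A subset of a cyclically ordered set is an {\it interval} if no two of its points separate two points of its complement. A partition into nonempty intervals inherits a cyclic order.

We use the following standard form of dynamical realization. Let $G$ act on a nonempty countable totally (resp. cyclically) ordered set $O$, each element preserving or reversing the order. Order $O\times\mathbb Q$ lexicographically and put $g(o,q)=(go,\pm q)$ accordingly. This action extends to the completion of $O\times\mathbb Q$, which is a line (resp. a circle).

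\begin{thm}\label{known}
Let $\Gamma$ be a higher rank lattice.
\begin{itemize}
\item[(1)] {\rm (\cite{DM})} Every action of $\Gamma$ on a dendrite has a finite orbit.
\item[(2)] {\rm (\cite{Gh, BM})} Every action of $\Gamma$ on the circle has a finite orbit.
\item[(3)] {\rm (\cite{DH})} Every orientation-preserving action of $\Gamma$ on $\mathbb R$ is trivial.
\end{itemize}
\end{thm}

Item (1) is stated in \cite{DM} for algebraic groups. A finite center causes no difficulty, since the fixed point set of a finite central subgroup is an invariant subdendrite.

We consider the following property of a group $G$.
\begin{itemize}
\item[(L)] Every order-preserving action of a finite index subgroup of $G$ on a totally ordered set is trivial.
\end{itemize}
It passes to finite index subgroups. A finite index subgroup of a higher rank lattice is again a higher rank lattice. So Theorem \ref{known}(3), applied to the dynamical realization of an orbit, shows that higher rank lattices satisfy (L). They are also finitely generated, by Kazhdan's property (T).

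\section{Actions on partial orders of finite width}

In this section we characterize property (L), and deduce that the zeros of suitable families of cuts are periodic.

\begin{prop}\label{width}
A group $G$ satisfies {\rm (L)} if and only if every order-preserving action of $G$ on a partially ordered set of finite width has only finite orbits. In that case every orbit is an antichain.
\end{prop}
\begin{proof}
If $x<gx$, then $x<gx<g^2x<\cdots$. So finite orbits are antichains.

$(\Longleftarrow)$ If a subgroup $H$ of finite index acts nontrivially on a chain, then the induced action of $G$ on a disjoint union of $[G:H]$ chains has an infinite orbit.
\medskip

$(\Longrightarrow)$ We argue by induction on the width $n$. The case $n=1$ follows from (L). Let $n\geq2$, and suppose that $P$ is an infinite orbit. By induction, $P$ has width exactly $n$. Partition $P$ into chains $C_1,\dots,C_n$.

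Let $D$ be the set of $n$-element antichains of $P$. Each $a\in D$ has exactly one point $a_i$ in $C_i$. By transitivity, each point of $P$ lies in a member of $D$. Write $a\leq b$ if every point of $a$ is less than or equal to some point of $b$. This relation is $G$-invariant. It is equivalent to $a_i\leq b_i$ for all $i$, because $b_i<a_i\leq b_j$ is impossible. The coordinatewise maximum $c$ of $a,b\in D$ lies in $D$: if $c_i<c_j$ and, say, $c_j=a_j$, then $a_i<a_j$. The same holds for the minimum. So $D$ is a lattice, and $G$ acts on it by automorphisms.

Call $I\subset D$ {\it prime} if it is a nonempty proper lower set, $I$ is closed under $\vee$, and $D\setminus I$ is closed under $\wedge$. If $J$ is a nonempty proper initial segment of $C_i$, then $I_i(J)=\{a\in D:a_i\in J\}$ is prime. For a prime $I$ put
\[T(I)=\{i: a_i<b_i\text{ for all }a\in I,\ b\in D\setminus I\}.\]
Then $i\in T(I)$ if and only if $I=I_i(J)$ for some $J$.
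\medskip

{\bf Claim.} There are $a\in I$ and $b\in D\setminus I$ with $a_j=b_j$ for all $j\notin T(I)$.
\medskip

{\it Proof of the Claim.} We may assume $T(I)\neq\{1,\dots,n\}$. For each $j\notin T(I)$, choose $a^j\in I$ and $b^j\notin I$ with $a^j_j\geq b^j_j$. Then $a=\bigvee_j a^j$ and $b=a\vee\bigwedge_j b^j$ are as required.
\medskip

It follows that $|T(I)|=\min\{|a\setminus b|:a\in I,\ b\in D\setminus I\}$. In particular, $|T(gI)|=|T(I)|$ for all $g\in G$. There are two cases.
\medskip

{\bf Case 1.} Some prime $I$ has $|T(I)|\geq2$. Two primes $I',I''$ with $T(I')\cap T(I'')\neq\emptyset$ are comparable under inclusion. So the orbit of $I$, ordered by inclusion, has width at most $n/2$. By induction, a finite index subgroup $H$ preserves $I$.

Write $I=I_i(J)$, and let $Q$ be the lower set of $P$ generated by all points of all members of $I$. Then $Q$ is $H$-invariant. Moreover $Q\cap C_i=J$, since $x\in C_i$ and $x\leq a_j$ imply $x\leq a_i$. Take $x\in J$ and $y\in C_i\setminus J$. Choose $g\in G$ with $gx=y$, and $m\geq1$ with $g^m\in H$. As $x<gx$, we get $y\leq g^mx\in Q$. Hence $y\in Q$, a contradiction.
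\medskip

{\bf Case 2.} Every prime $I$ has $|T(I)|\leq1$. Consider a second partition of $P$ into $n$ chains, and regard it as a coloring. We show that each $C_i$ has only one color.

Suppose that $x<y$ in $C_i$ have different colors. Let $J$ consist of the points $z\in C_i$ such that either $z\leq x$, or the whole segment $[x,z]$ of $C_i$ has the color of $x$. This is a nonempty proper initial segment, and $T(I_i(J))=\{i\}$. The Claim gives $a,b\in D$ with $a_i\in J$, $b_i\notin J$, and $a_j=b_j$ for $j\neq i$. Every point of the segment $[a_i,b_i]$ of $C_i$ is incomparable with the $n-1$ points $a_j$, $j\neq i$, and therefore has the one color which they do not use. This segment contains $\max(a_i,x)$, which has the color of $x$. Hence $b_i\in J$, which is false.

So the partition into $n$ chains is unique, and $G$ permutes $C_1,\dots,C_n$. A finite index subgroup preserves each of them and acts trivially by (L). This contradicts the fact that the orbit $P$ is infinite.
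\end{proof}

\begin{lem}\label{zeros}
Let a group $G$ satisfying {\rm (L)} act on a set $X$. Let $\mathcal F$ be a $G$-invariant family of functions $X\to\{-1,0,1\}$ of size at most $n$, closed under $\wedge$ and $\vee$. Then the orbit of any zero of any member of $\mathcal F$ has at most $n$ points.
\end{lem}
\begin{proof}
On $S=\bigcup_{\varphi\in\mathcal F}Z(\varphi)$, put $x\prec y$ if every $\varphi\in\mathcal F$ with $\varphi(y)\geq0$ satisfies $\varphi(x)=1$. This relation is irreflexive, transitive and $G$-invariant. Let $\{x_1,\dots,x_m\}$ be an antichain. For all $i,j$, including $i=j$, there is $\varphi_{ij}\in\mathcal F$ with $\varphi_{ij}(x_i)\leq0\leq\varphi_{ij}(x_j)$. The member $\bigvee_j\bigwedge_i\varphi_{ij}$ of $\mathcal F$ vanishes at $x_1,\dots,x_m$, so $m\leq n$. Now apply Proposition \ref{width}.
\end{proof}

We shall also meet families that are only asymptotically invariant.

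\begin{prop}\label{sequences}
Let a finitely generated group $G$ satisfying {\rm (L)} act on a set $X$, and let $n\geq1$. Let $\mathcal L$ be a set of sequences $(\varphi_k)$ of functions $X\to\{-1,0,1\}$, closed under the termwise operations $\wedge$, $\vee$ and translation by elements of $G$. Suppose that each sequence in $\mathcal L$ satisfies $|\varphi_k|\leq n$ for all large $k$. Then, for each $(\varphi_k)\in\mathcal L$, the group $G(n)$ fixes $Z(\varphi_k)$ pointwise for all large $k$.
\end{prop}
\begin{proof}
Suppose not. Since $G(n)$ is finitely generated, there are $h\in G(n)$, an infinite set $K\subset\mathbb N$ and a sequence $(x_k)$ in $X$ such that $\varphi_k(x_k)=0$ and $hx_k\neq x_k$ for $k\in K$. Let $\omega$ be a nonprincipal ultrafilter containing $K$. The group $G$ acts coordinatewise on the ultrapower $X^*=X^{\mathbb N}/\omega$. Each $(\psi_k)\in\mathcal L$ defines a function $[y_k]\mapsto\lim_\omega\psi_k(y_k)$ on $X^*$ with at most $n$ zeros. These functions form a family as in Lemma \ref{zeros}. So the stabilizer of $[x_k]$ has index at most $n$, and hence contains $h$. This contradicts $K\in\omega$.
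\end{proof}

\section{Existence of finite orbits}

In this section we prove Theorem \ref{main3}. We begin with three lemmas on families of subsets of a nonempty set $\Omega$.

Write $A^c=\Omega\setminus A$. Two subsets $A,B$ {\it cross} if $A\cap B$, $A\cap B^c$, $A^c\cap B$ and $A^c\cap B^c$ are all nonempty. A nonempty family is {\it linked} if any two of its members are joined by a finite sequence of members in which consecutive terms cross. The {\it atoms} of a family are the classes of points of $\Omega$ which belong to exactly the same members.

\begin{lem}\label{atom}
If $R\subset\Omega$ crosses no member of a linked family $\mathcal F$, then $R$ or $R^c$ is contained in an atom of $\mathcal F$.
\end{lem}
\begin{proof}
Say that $B$ {\it splits} a set if that set meets both $B$ and $B^c$. No member of $\mathcal F$ splits both $R$ and $R^c$. If all members split $R$, then $R^c$ lies in an atom. Suppose instead that $B\in\mathcal F$ does not split $R$, so that $R^c$ contains $B$ or $B^c$. Then any $B'\in\mathcal F$ which crosses $B$ splits $R^c$, and so does not split $R$. As $\mathcal F$ is linked, no member splits $R$.
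\end{proof}

Let $G$ act on $\Omega$. Call $A\subset\Omega$ {\it large} if, for every finite index subgroup $H$, finitely many $H$-translates of $A$ cover $\Omega$. Translates and supersets of large sets are large. The next proof uses the classical tree dual to a family of noncrossing partitions (\cite{Bun}).

\begin{lem}\label{nested}
Suppose that $G$ is countable and that every action of $G$ on a dendrite has a finite orbit. If $A$ and $A^c$ are large, then $A$ crosses one of its translates.
\end{lem}
\begin{proof}
Suppose not. Then no two members of $\mathcal N=\{gA,gA^c:g\in G\}$ cross. For a subfamily $\mathcal F$ closed under complements, let $T(\mathcal F)$ be the set of $t\in[0,1]^{\mathcal F}$ such that
\[t(B)+t(B^c)=1,\qquad t(B)t(C)=0\ \text{ whenever } B\cap C=\emptyset\text{ and }C\neq B^c.\]

We check that $T(\mathcal N)$ is a dendrite. Let $\mathcal F$ be finite and let $B\in\mathcal N\setminus\mathcal F$. Let $T_0$ (resp. $T_1$) be the set of $t\in T(\mathcal F)$ vanishing on all members contained in $B$ (resp. in $B^c$). These closed sets cover $T(\mathcal F)$. Exactly one member of each complementary pair in $\mathcal F$ is contained in $B$ or in $B^c$. The remaining members properly contain $B$ or $B^c$, so they intersect pairwise. Hence $T_0\cap T_1$ is a single point $v$. With $t(B)$ as the new coordinate,
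\[T(\mathcal F\cup\{B,B^c\})=(T_0\times\{0\})\cup(\{v\}\times[0,1])\cup(T_1\times\{1\}).\]
Starting from the one-point space $T(\emptyset)$, we see inductively that these spaces are trees and that the restriction maps are monotone and onto. So their inverse limit $T(\mathcal N)$ is a dendrite (\cite[Theorem 10.36]{Nad}).

The group $G$ acts on $T(\mathcal N)$ by permuting coordinates. Thus a finite index subgroup $H$ fixes a point $t$. Choose $B\in\mathcal N$ with $t(B^c)>0$. Any two $H$-translates of $B^c$ intersect or are complementary. Since they do not cross, any two $H$-translates of $B$ are nested or disjoint. As $B$ is large, $\Omega$ is partitioned by finitely many of these translates, say $B_1,\dots,B_m$. Every $H$-translate of $B$ lies in some $B_i$ or is a union of some of the $B_i$. So the maximal $H$-translates of $B$ form a nonempty finite family, which $H$ permutes. A finite index subgroup therefore preserves a large proper subset of $\Omega$, which is absurd.
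\end{proof}

Consider the following conditions on a family $\mathcal S$ of nonempty proper subsets of a set.
\begin{itemize}
\item[(S1)] If $A\in\mathcal S$, then $A^c\in\mathcal S$.
\item[(S2)] If $A,B\in\mathcal S$ cross, then $A\cap B\in\mathcal S$.
\item[(S3)] If $A,B\in\mathcal S$ cross, then $A\triangle B\notin\mathcal S$.
\end{itemize}
By (S1) and (S2), the union and the differences of two crossing members are members. The following lemma is a known part of the cactus theorem (compare \cite{DKL, CE, FF}). We prove the form that we need.

\begin{lem}\label{cycle}
Let $E$ be a finite set, and let $\mathcal S$ be a family of nonempty proper subsets of $E$ which satisfies {\rm (S1)--(S3)} and contains a crossing pair. Suppose that every $A\in\mathcal S$ with $2\leq|A|\leq|E|-2$ crosses a member of $\mathcal S$. Then $\mathcal S$ contains all singletons. Moreover, exactly two cyclic orders on $E$ make all members of $\mathcal S$ intervals, and they are opposite.
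\end{lem}
\begin{proof}
Form the graph on $E$ whose edges are the two-element members of $\mathcal S$. We show by induction on $|A|$ that every $A\in\mathcal S$ with $|A|\leq|E|-2$ spans a connected subgraph.

Let $|A|\geq3$. A member crossing $A$ divides it into two members. So we can choose $A_1\in\mathcal S$ with $|A_1|\geq2$ which is maximal among the members properly contained in $A$. Let $C\in\mathcal S$ cross $A_1$. We may assume that $C\subset A$. Indeed, if neither $C$ nor $C^c$ lies in $A$, then $C$ crosses $A$, and one of the members $C\cap A$, $C^c\cap A$ meets $A\setminus A_1$ and hence crosses $A_1$. Now $A_1\cup C\in\mathcal S$, so $A_1\cup C=A$ by maximality. The sets $A_1$ and $C$ intersect and are connected by induction. So $A$ is connected.

If $A,B\in\mathcal S$ cross, then $A,A^c,B,B^c$ are all connected. Thus the graph is connected and is not a path. Suppose that $\{x,a\},\{x,b\},\{x,c\}$ are distinct edges. The first two cross, as $|E|\geq4$. The set $\{a,b\}$ is the complement of $\{x,c\}$ if $|E|=4$, and is the difference of the crossing members $\{x,a,b\}$ and $\{x,c\}$ if $|E|\geq5$. So $\{a,b\}\in\mathcal S$, contrary to (S3).

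Hence the graph is a cycle, and its two orientations are the required cyclic orders. Each singleton is the intersection of two crossing edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The circle and nondegenerate dendrites are regular curves, so (1) implies (2). Assume (2), and suppose that $G$ acts on a regular curve $X$ with no finite orbit. Let $M$ be given by Lemma \ref{SWY lemma}.

Call a cut {\it essential} if it takes both values $\pm1$ on $M$. Let $\kappa$ be the least size of an essential cut, and let $\mathcal C$ be the set of essential cuts of size $\kappa$. If $\varphi,\psi\in\mathcal C$ and all four sets $\{\varphi=\pm1\}\cap\{\psi=\pm1\}$ meet $M$, then $\varphi\wedge\psi$ and $\varphi\vee\psi$ are essential. By \eqref{modular}, both belong to $\mathcal C$. Choose a nonempty countable $G$-invariant set $\mathcal C_0\subset\mathcal C$ which is closed under change of sign and under $\wedge$ of such pairs.

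As $M$ is uncountable, it contains an orbit $\Omega$ on which no member of $\mathcal C_0$ has a zero. This orbit is dense in $M$. By Lemma \ref{SWY lemma} and the compactness of $M$, every nonempty relatively open subset of $\Omega$ is large. Put
\[A_\varphi=\Omega\cap\{\varphi=1\},\qquad\mathcal A=\{A_\varphi:\varphi\in\mathcal C_0\}.\]
Then $\mathcal A$ is a countable invariant family of large proper subsets of $\Omega$, and it satisfies (S1) and (S2).
\medskip

{\bf Claim 1.} For $\varphi\in\mathcal C_0$, exactly two components of $X\setminus Z(\varphi)$ meet $\Omega$.
\medskip

{\it Proof of Claim 1.} At least two do. Suppose that at least three do, and let $U$ be one of them. For any component $V$, let $\varphi_V$ be the cut equal to $1$ on $V$, to $0$ on $Z(\varphi)$ and to $-1$ elsewhere. By Lemma \ref{nested}, $U\cap\Omega$ crosses $gU\cap\Omega$ for some $g$. The cut $\psi=g\varphi_U$ has size $\kappa$ and has no zero in $\Omega$. It takes both signs on $U\cap\Omega$ and on $\Omega\setminus U$. Since at least two other components meet $\Omega$, there are distinct components $U',U''\neq U$ such that $\psi$ takes the value $1$ on $U'\cap\Omega$ and the value $-1$ on $U''\cap\Omega$.

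Let $z_+,z_0,z_-$ count the points of $Z(\varphi)$ at which $\psi$ equals $1,0,-1$. Their sum is $\kappa$. The cut $\varphi_{U'}\wedge\psi$ is essential and has size $|Z(\psi)\cap U'|+z_0+z_+$. Therefore $|Z(\psi)\cap U'|\geq z_-$. In the same way, $\varphi_{U''}\wedge(-\psi)$ gives $|Z(\psi)\cap U''|\geq z_+$. Also $\psi$ has a zero in the connected set $U$. Altogether $|\psi|\geq z_0+z_-+z_++1>\kappa$, a contradiction.
\medskip

{\bf Claim 2.} $\mathcal A$ satisfies (S3).
\medskip

{\it Proof of Claim 2.} Suppose that $A_\varphi$ and $A_\psi$ cross and that $A_\varphi\triangle A_\psi\in\mathcal A$. Then some $\chi\in\mathcal C_0$ agrees with the product $\varphi\psi$ on $\Omega$. The four cuts
\[(a\varphi)\wedge(b\psi)\wedge(ab\chi),\qquad a,b\in\{-1,1\},\]
are essential. A point at which exactly $0,1,2$ or $3$ of $\varphi,\psi,\chi$ vanish is a zero of exactly $0,1,2$ or $4$ of these cuts, respectively. Adding their sizes gives
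\[4\kappa\leq3\kappa+|Z(\varphi)\cap Z(\psi)\cap Z(\chi)|.\]
So $Z(\varphi)=Z(\psi)$. By Claim 1, $A_\psi$ equals $A_\varphi$ or $A_\varphi^c$, and they do not cross.
\medskip

{\bf Claim 3.} $\mathcal A$ is linked.
\medskip

{\it Proof of Claim 3.} Call a maximal linked subfamily of $\mathcal A$ a {\it block}. By Lemma \ref{nested}, every member of $\mathcal A$ crosses another member. Hence blocks are closed under complements.

Suppose that $\mathcal K,\mathcal K'$ are distinct blocks, and let $R$ be an atom of $\mathcal K$. For $B\in\mathcal K'$, Lemma \ref{atom} puts $B$ or $B^c$ inside an atom of $\mathcal K$, so $B$ does not cross $R$. By the same lemma, $R$ or $R^c$ lies in an atom of $\mathcal K'$, so $R$ crosses no atom of $\mathcal K'$. Two atoms of one block do not cross either. Since $G$ permutes the blocks, $R$ crosses none of its translates. However, we can choose $R$ to contain a member of $\mathcal K'$, and $R^c$ contains a member of $\mathcal K$. Then $R$ and $R^c$ are large, contrary to Lemma \ref{nested}.
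\medskip

Write $\mathcal A$ as an increasing union of finite linked families $\mathcal F_j$, each containing a crossing pair. Let $E_j$ be the set of atoms of $\mathcal F_j$. The members of $\mathcal A$ which are unions of these atoms form a family $\mathcal S_j$ of subsets of $E_j$. By Claim 2 and Lemma \ref{atom}, it satisfies the hypotheses of Lemma \ref{cycle}. Call the two resulting cyclic orders on $E_j$ {\it admissible}. The atoms of $\mathcal F_j$ belong to $\mathcal A$, so they are intervals of $E_{j+1}$. Thus the two admissible orders on $E_{j+1}$ induce the two admissible orders on $E_j$.

Let $O$ be the countable set of atoms of $\mathcal A$. Every finite subset of $O$ injects into $E_j$ for large $j$. It follows that exactly two cyclic orders on $O$ make all members of $\mathcal A$ intervals, and that they are opposite. Fix one of them. Each element of $G$ preserves or reverses it. So $G$ acts on the circle obtained by completing $O\times\mathbb Q$, as in Section \ref{orders}. By (2), a finite index subgroup $H$ fixes a point $\theta$ of this circle.

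For $A\in\mathcal A$, viewed as a subset of $O$, let $J(A)$ be the closure of $A\times\mathbb Q$ in the circle. The atoms of $\mathcal F_1$ give at least four nondegenerate arcs with disjoint interiors. Hence $\theta\notin J(A)$ for some $A\in\mathcal A$, and so $\theta\notin hJ(A)$ for all $h\in H$. But $A$ is large, so finitely many of the arcs $hJ(A)$ cover the circle. This contradiction completes the proof.
\end{proof}

\section{Almost finiteness}

In this section a higher rank lattice $\Gamma$ acts on a regular curve $X$. Let $\Per$ be the set of periodic points, and let $Y$ be its closure. By Theorems \ref{main3} and \ref{known}, $\Per\neq\emptyset$.

\begin{lem}\label{periodic cuts}
Let $A,B$ be disjoint nonempty closed subsets of $X$, each having finitely many translates. Then some finite index subgroup of $\Gamma$ fixes every zero of every minimum $(A,B)$-cut.
\end{lem}
\begin{proof}
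Let $G$ be a finite index subgroup preserving $A$ and $B$. The minimum $(A,B)$-cuts have a common size $n$, and they form a $G$-invariant family closed under $\wedge$ and $\vee$. By Lemma \ref{zeros}, $G(n)$ fixes their zeros.
\end{proof}

The key step is to separate limits of periodic points as well.

\begin{prop}\label{separation}
For distinct $x,y\in Y$ there is a cut $\varphi$ with $\varphi(x)=1$, $\varphi(y)=-1$ and $Z(\varphi)\subset\Per$.
\end{prop}
\begin{proof}
If both points are periodic, use Lemma \ref{periodic cuts}. By symmetry, we may now assume that $y\notin\Per$. Choose periodic points $x_k\to x$ and $y_k\to y$ such that the closed sets $A=\{x,x_1,x_2,\dots\}$ and $B=\{y,y_1,y_2,\dots\}$ are disjoint. If $x\in\Per$, take $x_k=x$ for all $k$. Put $A_k=\{x_1,\dots,x_k\}$ and $B_k=\{y_1,\dots,y_k\}$. Let $\psi$ be a minimum $(A,B)$-cut, and let $\varphi_k$ be a minimum $(A_k,B_k)$-cut.

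If $x\in\Per$, then $A_k=A$, so $\varphi_k\wedge\psi$ is an $(A,B)$-cut. By \eqref{modular}, the $(A_k,B_k)$-cut $\varphi_k\vee\psi$ then has size at most $|\varphi_k|$. In this case we replace $\varphi_k$ by $\varphi_k\vee\psi$, so that $\varphi_k\geq\psi$.

The sizes $|\varphi_k|$ are nondecreasing and at most $|\psi|$. So they are constant from some index $m$ on, and every $\varphi_k$ with $k\geq m$ is a minimum $(A_m,B_m)$-cut. By Lemma \ref{periodic cuts}, a single finite index subgroup $H$ fixes all their zeros. Let $\varphi$ be the limit of a subsequence, as in Lemma \ref{limit}. Since $\Fix(H)$ is closed, $Z(\varphi)\subset\Fix(H)\subset\Per$.

For every $j$ we have $\varphi(x_j)\geq0\geq\varphi(y_j)$. As the sets $\{\varphi=\pm1\}$ are open, $\varphi(x)\geq0\geq\varphi(y)$. Since $y\notin\Per$, we get $\varphi(y)=-1$. In the same way $\varphi(x)=1$ if $x\notin\Per$. If $x\in\Per$, the neighborhood $\{\psi=1\}$ of $x$ contains no zero of any $\varphi_k$. So $x\notin Z(\varphi)$, and again $\varphi(x)=1$.
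\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We begin with (2). Let $U$ be a component of $X\setminus Y$. It is open, and $\partial U$ is a nonempty subset of $Y$. If $\partial U$ had two points, Proposition \ref{separation} would give a cut which takes both signs on $U$ but has no zero there. So $\partial U$ is a single point.

Thus $r$ is well defined and equivariant, and it is locally constant on $X\setminus Y$. Let $V$ be a connected open neighborhood of a point of $Y$. If $V$ meets a component $U$ of $X\setminus Y$, then it contains $\partial U$. So $r(V)\subset V$, and $r$ is continuous. The fiber $r^{-1}(y)$ is the union of $\{y\}$ and the components attached at $y$, so it is connected. If $y\notin\Per$, this fiber has infinitely many pairwise disjoint translates. Their diameters tend to $0$, so it is contractible.
\medskip

For (1), note that $Y=r(X)$ is a continuum. Fix $\varepsilon>0$. By Proposition \ref{separation}, the compact set $\{(x,y)\in Y\times Y:d(x,y)\geq\varepsilon\}$ is covered by finitely many sets $\{\varphi_i=1\}\times\{\varphi_i=-1\}$ with $Z(\varphi_i)\subset\Per$. Let $F$ be a nonempty finite invariant set containing every $Z(\varphi_i)$. If $V$ is a component of $X\setminus F$, no $\varphi_i$ takes both signs on $\overline V$. So any two points of $\overline V\cap Y$ are at distance less than $\varepsilon$.

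Let $H$ be the pointwise stabilizer of $F$, a normal subgroup of finite index. Let $y\in Y$ lie in a component $V$ of $X\setminus F$, and choose $z\in\partial V\subset F$. For $h\in H$ we have $y,z\in\overline V\cap Y$ and $hy,z\in\overline{hV}\cap Y$. Therefore
\begin{equation}\label{small}
d(hy,y)<2\varepsilon\qquad\text{for all }h\in H,\ y\in Y.
\end{equation}
By Lemma \ref{profinite}, $(Y,\Gamma|Y)$ is equicontinuous and almost finite.
\medskip

For (3), a minimal set $M$ not contained in $Y$ is disjoint from $Y$. A zero of a minimum $(Y,M)$-cut would then be a periodic point outside $Y$, by Lemma \ref{periodic cuts}. So $Y$ contains all minimal sets.

Suppose that $r(x)=r(x')$, and let $(u,u')$ belong to a minimal subset of the orbit closure of $(x,x')$ in $X\times X$. Then $u$ and $u'$ lie in minimal subsets of $X$, so $u=r(u)=r(u')=u'$. Thus $r$ is proximal. Every equicontinuous factor identifies proximal pairs, and hence factors through $r$.
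\medskip

For (4), let $\nu$ be stationary with respect to $\mu$. By Lemma \ref{profinite}, it suffices to show that $\nu(Y)=1$. Otherwise $\nu(B)>0$ for some compact $B\subset X\setminus Y$. Take a $(Y,B)$-cut $\psi$ and an integer $\lambda$ with $2\lambda\nu(B)>|\psi|$. For cuts $\varphi$ equal to $1$ on $Y$, define
\[\mathcal E(\varphi)=|\varphi|+\lambda\int(\varphi-1)\,d\nu,\]
and let $c$ be the infimum of $\mathcal E$. Since $\mathcal E(\varphi)\geq|\varphi|-2\lambda$ and $\mathcal E(\psi)<0$, we have $-\infty<c<0$. By \eqref{modular} and stationarity,
\[\mathcal E(\varphi\wedge\varphi')+\mathcal E(\varphi\vee\varphi')=\mathcal E(\varphi)+\mathcal E(\varphi'),\qquad \mathcal E(\varphi)=\sum_g\mu(g)\,\mathcal E(g^{-1}\varphi).\]

Let $\mathcal L$ be the set of sequences of such cuts with $\mathcal E(\varphi_k)\to c$. By the first identity, $\mathcal L$ is closed under $\wedge$ and $\vee$. By the second, it is closed under translation by $g^{-1}$ whenever $\mu(g)>0$, and hence by all elements of $\Gamma$. Each of its sequences satisfies $|\varphi_k|\leq2\lambda$ for large $k$. Proposition \ref{sequences} now gives $Z(\varphi_k)\subset\Per$ for large $k$. But $\varphi_k=1$ on $Y$. So $\varphi_k$ has no zero, and it is the constant $1$. Then $\mathcal E(\varphi_k)=0$, contrary to $c<0$.
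\end{proof}

Finite order enters only through the following local statement.

\begin{prop}\label{local}
Let $p$ be a periodic point of finite order. Then there are cuts $\varphi_k$ with $\varphi_k(p)=1$, $\emptyset\neq Z(\varphi_k)\subset\Per$ and $\diam\{\varphi_k\geq0\}\to0$.
\end{prop}
\begin{proof}
Let $n\geq1$ be the order of $p$, and let $G$ be its stabilizer. Say that a sequence of cuts $(\varphi_k)$ {\it shrinks} if $\varphi_k(p)=1$ for all $k$ and $\diam\{\varphi_k\geq0\}\to0$. Shrinking sequences are closed under $\wedge$, $\vee$ and translation by $G$. Every sufficiently small open neighborhood of $p$ has at least $n$ boundary points, and $\partial\{\varphi_k=1\}\subset Z(\varphi_k)$. So a shrinking sequence has $|\varphi_k|\geq n$ for large $k$.

Let $\mathcal L$ consist of the shrinking sequences with $|\varphi_k|=n$ for large $k$. It is nonempty by the definition of order, it is $G$-invariant, and it is closed under $\wedge$ and $\vee$ by \eqref{modular}. By Proposition \ref{sequences}, a tail of any sequence in $\mathcal L$ is as required.
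\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Let $p\in\Per$, and take $(\varphi_k)$ from Proposition \ref{local}. The zeros of $\varphi_k$ are periodic and differ from $p$, so $Y$ is nondegenerate. Suppose that a component $U$ of $X\setminus Y$ has boundary $\{p\}$. For large $k$, the cut $\varphi_k$ takes both signs on $U$, so $U$ contains a periodic point. This is impossible, and hence $r^{-1}(p)=\{p\}$. The other fibers are contractible by Theorem \ref{main1}(2).
\medskip

(2) Since $Y$ is nondegenerate, the boundary point of any component of $X\setminus Y$ is a cut point of $X$. So if there is no cut point, then $X=Y$.
\medskip

(3) Suppose that a nonempty open subset $V$ of $Y$ contains no simple closed curve. As $Y$ is a nondegenerate locally connected continuum in which $\Per$ is dense, $V$ contains an arc $J$ with distinct periodic end points $a,b$. By \eqref{small}, some finite index subgroup $H$ fixes $a$ and $b$ and satisfies $hJ\subset V$ for all $h\in H$. The union of two different arcs with the same end points contains a simple closed curve, so $hJ=J$. By (L), the infinite group $H$ fixes $J$ pointwise, and the action is not almost free.

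Such a set $V$ clearly exists if $X$ is a local dendrite. If every arc in $X$ has nonempty interior, take for $V$ the interior of an arc contained in $Y$.
\end{proof}

\begin{rem}\label{dendrite case}
The theorem of \cite{SX2} contains two further assertions for dendrites, which are also recovered. If $X$ is a dendrite, (L) shows that a finite index subgroup fixing two points fixes the arc between them. So the nonempty sets $\Fix(\Gamma(i))$ are increasing invariant subdendrites with dense union in $Y$, and $Y$ is their inverse limit under the monotone first point maps. Also, a point of $Y$ which is not an end point of $Y$ lies between two periodic points and is periodic. So, in the setting of Theorem \ref{main2}, $r(X\setminus Y)$ consists of end points of $Y$ with infinite orbit.
\end{rem}

\begin{rem}
The proofs show that Theorems \ref{main1} and \ref{main2} hold for any infinite finitely generated group satisfying (L), provided that the given action has a finite orbit.
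\end{rem}

\section{Examples and questions}\label{examples}

The first example is a variant of Laakso's construction (\cite{La}). It shows that ``almost finite'' cannot be replaced by ``finite'' in Theorem \ref{main2}(2). It also shows that almost free actions do occur on continua with no infinite order points, so some restriction on simple closed curves is needed to exclude them.

\begin{exa}
Let $\Gamma=SL_3(\mathbb Z)$ and $Q_k=SL_3(\mathbb Z/2^k\mathbb Z)$ for $k\geq1$. Let $\Gamma$ act on $\mathbb R^{Q_k}$ by permuting the basis $(e_q)$ through left translation. Let $O_k\subset\mathbb R/\mathbb Z$ be the union of the open intervals $\big((3j+1)3^{-k},(3j+2)3^{-k}\big)$, and let $\rho_k(t)$ be the distance from $t$ to the complement of $O_k$. Put
\[X=\Big\{\big(t,(\rho_k(t)e_{q_k})_{k\geq1}\big):t\in\mathbb R/\mathbb Z,\ q_k\in Q_k\Big\}\subset\mathbb R/\mathbb Z\times\prod_k\mathbb R^{Q_k}.\]
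This compact invariant set is a union of simple closed curves, one for each sequence $(q_k)$. They all pass through the single points lying over $0$ and over $1/3$. So $X$ is a continuum with no cut point.

Let $x\in X$ have parameters $t$ and $(q_k)$. Let $J_N$ be the interior of the union of those intervals $[j3^{-N},(j+1)3^{-N}]$ which contain $t$. Let $W_N$ be the set of points over $J_N$ whose $e_{q_k}$-coordinate is positive for each $k\leq N$ with $t\in O_k$. The sets $W_N$ form a neighborhood basis at $x$. Since $J_N\subset O_k$ for these $k$, the boundary of $W_N$ lies over the end points of $J_N$. If such an end point is in $O_k$, then $k<N$ and $t\in\overline{O_k}$. The $k$th coordinate of a boundary point is then prescribed unless $t\in\partial O_k$, and this happens for at most one $k$. So $|\partial W_N|$ is bounded independently of $N$, and $x$ has finite order.

An element $g\neq e$ acts freely on $Q_k$ for all large $k$, and then fixes no point over $O_k$. The union of these sets $O_k$ is dense, and the fibers of $X\to\mathbb R/\mathbb Z$ are totally disconnected. Hence $\Fix(g)$ is totally disconnected, and the action is almost free.
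\end{exa}

The next example shows that Theorem \ref{main2} needs its hypothesis on orders, and that ``proximal'' cannot be replaced by ``contractible'' in Theorem \ref{main1}(3).

\begin{exa}
Let $X$ be the one-point compactification of a Cayley graph of $\Gamma$ with respect to a finite generating set. It is a regular curve, and the point $\infty$ is its only periodic point. So $Y=\{\infty\}$, and the fiber $r^{-1}(\infty)=X$ is not contractible.
\end{exa}

Finally, Theorem \ref{main1} does not extend to all one-dimensional continua.

\begin{exa}
Let $\Gamma=SL_3(\mathbb Z)$ act on the cone over the full shift $\{0,1\}^\Gamma$. The periodic points are dense because $\Gamma$ is residually finite. The action is not equicontinuous, so it is not almost finite. The same group also acts freely on the Menger curve (see \cite[Section 1.B]{DM}), and there it has no finite orbit.
\end{exa}

A continuum is {\it rational} if it has a basis of open sets with countable boundaries. Our arguments count boundary points, and they do not reach this larger class.

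\begin{ques}
Does every action of a higher rank lattice on a rational continuum have a finite orbit?
\end{ques}

\end{document}
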